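\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Minimizers for the Hardy--Sobolev--Maz'ya inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N\ge4$, the best Hardy--Sobolev--Maz'ya constant of any convex domain in $\R^N$ is attained on a rescaled limit of the domain, and the best constant common to all convex domains is attained as well. For $N\ge6$, slabs and sufficiently flat oblate spheroids have minimizers, and their constant is strictly smaller than that of the half-space. This answers a question of Tertikas and Tintarev in the negative.
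\end{abstract}

\section{Introduction}

Let $N=n+1\ge3$ and $q=\frac{2N}{N-2}$. Points of $\R^N$ are written $z=(x,y)$ with $x\in\R^n$, $y\in\R$, and $\R^N_+=\{y>0\}$. Let $\cC$ be the class of nonempty open convex sets $\Omega\ne\R^N$. For $\Omega\in\cC$ put $d=d_\Omega=\operatorname{dist}(\cdot,\R^N\setminus\Omega)$ and
\[
Q_\Omega(u)=\int_\Omega\Big(|\nabla u|^2-\frac{u^2}{4d^2}\Big)dz .
\]
The Hardy--Sobolev--Maz'ya inequality is the positivity of
\begin{equation}\label{C}
C(\Omega)=\inf\{Q_\Omega(u):\ u\in C_0^\infty(\Omega),\ \|u\|_q=1\}.
\end{equation}
It is due to Maz'ya \cite{M} for the half-space and to Filippas, Maz'ya and Tertikas \cite{FMT} for bounded smooth convex domains. Frank and Loss \cite[Theorem 1.1]{FL} proved it with a uniform constant:
\begin{equation}\label{K}
C_N:=\inf_{\Omega\in\cC}C(\Omega)>0 .
\end{equation}
(For $L^p$ versions see \cite{FL,BKS}.) The completion $\cH(\Omega)$ of $C_0^\infty(\Omega)$ in the norm $Q_\Omega^{1/2}$ is therefore a Hilbert space embedded in $L^q(\Omega)$. We say that $C(\Omega)$ is \emph{attained} if $Q_\Omega(u)=C(\Omega)$ for some $u\in\cH(\Omega)$ with $\|u\|_q=1$.

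Let $\kappa_N=C(\R^N_+)$ and let $S_N$ be the Sobolev constant. Tertikas and Tintarev \cite[Lemma 2.2 and Theorem 1.2]{TT} showed that
\begin{equation}\label{kS}
\kappa_N<S_N\qquad\text{for }N\ge4,
\end{equation}
and that $\kappa_N$ is then attained. Benguria, Frank and Loss \cite{BFL} showed that $\kappa_3=S_3$ is not attained. The half-space minimizers were studied further in \cite{MS}, and their higher order analogues in \cite{LT}.

Much less is known on other domains. One always has $C(\Omega)\le\kappa_N$, and Problem 3 in \cite[Section 6]{TT} asks whether
\begin{equation}\label{conj}
C(\Omega)=\kappa_N\quad\text{for every convex }\Omega .
\end{equation}
This is recorded as a conjecture in \cite{BFL} and asked again in \cite{FL}. It holds for the ball, which has no minimizer \cite{BFL}. As far as we know, \eqref{conj} has not been decided in any dimension, and no convex domain other than a half-space was known to have a minimizer.

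We write $\Omega_j\to\Omega$ in $\cC$ if $d_{\Omega_j}\to d_\Omega$ locally uniformly in $\R^N$. A \emph{rescaled limit} of $\Omega$ is a limit in $\cC$ of a sequence $t_j(\Omega-z_j)$ with $t_j>0$, $z_j\in\R^N$. Our first result is the following.

\begin{theorem}\label{exist}
Let $N\ge4$.
\begin{description}
\item[(i)] Every $\Omega\in\cC$ has a rescaled limit $\Omega_\infty$ such that $C(\Omega_\infty)=C(\Omega)$ and $C(\Omega_\infty)$ is attained.
\item[(ii)] There is an $\Omega\in\cC$ such that $C(\Omega)=C_N$ and $C(\Omega)$ is attained.
\item[(iii)] Let $\Omega\in\cC$ be a slab, or be bounded with $C^1$ boundary. If $C(\Omega)<\kappa_N$, then $C(\Omega)$ is attained.
\end{description}
\end{theorem}

The rescaled limits of a half-space are half-spaces, so (i) contains the codimension one case of the existence theorem of \cite{TT}. If \eqref{conj} were true, a half-space would serve in (i) and (ii), and (iii) would be empty. Our main result is that this is not so.

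\begin{theorem}\label{main}
Let $N\ge6$.
\begin{description}
\item[(i)] The slab $\Pi=\R^n\times(0,2)$ satisfies $C(\Pi)<\kappa_N$, and $C(\Pi)$ is attained.
\item[(ii)] Let $\Omega\in\cC$ be bounded and let $\Omega_t=\{(tx,y):(x,y)\in\Omega\}$. For all large $t$ we have $C(\Omega_t)<\kappa_N$, and if $\partial\Omega\in C^1$, then $C(\Omega_t)$ is attained.
\end{description}
In particular $C_N<\kappa_N$, and \eqref{conj} fails on the ellipsoid $\{t^{-2}|x|^2+y^2<1\}$ for large $t$.
\end{theorem}

We do not decide \eqref{conj} for $N=3,4,5$.

Here is the reason behind Theorem~\ref{main}. Concentrate a half-space minimizer at a point of the face $y=0$ of $\Pi$. Up to the midplane $y=1$ the two problems coincide. Beyond it the slab has the larger Hardy potential, which is a gain, but it imposes a boundary condition at $y=2$, which is a loss. The tail of the minimizer decays faster as $N$ grows, so in high dimensions the nearer effect prevails. The balance is measured by the regular part of the Green function at the concentration point, and this turns out to be an explicit integral of Bessel functions. The use of such a \emph{mass} goes back to Schoen \cite{S}. Ghoussoub and Robert \cite{GR} introduced a boundary mass for a Hardy potential singular at one boundary point. We bring in the Green function by duality, as in \cite{BFL}, and need no pointwise information on the half-space minimizer.

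Theorem~\ref{exist} is a concentration-compactness statement in the tradition of \cite{BN,L,TT}, in which the domain moves along with the function. Criteria of type (iii) are known for Hardy's inequality \cite{MMP} and for weighted Sobolev inequalities without the Hardy term \cite{WZ}. For the latter, the analogue of \eqref{conj} is studied in \cite{SW}.

Section 2 contains the estimates and the Bessel integral needed later. Theorem~\ref{exist} is proved in Section 3 and Theorem~\ref{main} in Section 4. Section 5 lists what remains open.

\section{Preliminary computations}

Since $d$ is concave in $\Omega$, $\sigma=-\Delta d$ is a nonnegative measure there. If $u$ is Lipschitz with compact support in $\Omega$ and $v=u/\sqrt d$, then $|\nabla d|=1$ gives the familiar identity
\begin{equation}\label{gs}
Q_\Omega(u)=\int_\Omega d\,|\nabla v|^2dz+\frac12\int_\Omega v^2\,d\sigma .
\end{equation}
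By mollification, $H^1$ functions with compact support in $\Omega$ belong to $\cH(\Omega)$. For $u\in\cH(\Omega)$ and $\varphi\in C_0^\infty(\Omega)$, the scalar product is $Q_\Omega(u,\varphi)=\int u\,(-\Delta\varphi-\varphi/4d^2)$. In particular the map $\cH(\Omega)\to L^q(\Omega)$ is injective. The constant $C(\Omega)$ is invariant under similarities.

\begin{lemma}\label{limits}
{\rm(a)} A sequence in $\cC$ with $d_{\Omega_j}(0)=1$ has a subsequence converging in $\cC$.
{\rm(b)} If $\Omega_j\to\Omega$, then $\limsup C(\Omega_j)\le C(\Omega)$.
{\rm(c)} $C(\Omega)\le\kappa_N$ for every $\Omega\in\cC$.
\end{lemma}

\begin{proof}
(a) A subsequence of the $1$-Lipschitz functions $d_{\Omega_j}$ converges locally uniformly to some $d$. The set $\Omega=\{d>0\}$ is convex, and $d\le d_\Omega$. For $z\in\Omega$, the points of $\partial\Omega_j$ nearest to $z$ accumulate at a zero of $d$ at distance $d(z)$ from $z$. Hence $d=d_\Omega$.

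(b) Each $\varphi\in C_0^\infty(\Omega)$ lies in $C_0^\infty(\Omega_j)$ for large $j$, and $Q_{\Omega_j}(\varphi)\to Q_\Omega(\varphi)$.

(c) Let a ball contained in $\Omega$ touch $\partial\Omega$ at $w$. Then $t(\Omega-w)$ converges to a half-space as $t\to\infty$, and (b) applies.
\end{proof}

The next lemma uses the averaging over lines of Davies \cite{D}, in the way of \cite{FL}. Put $\gamma=\frac q2+1=\frac{2(N-1)}{N-2}$, so that $2<\gamma<q$.

\begin{lemma}\label{sub}
For $\Omega\in\cC$ and $u\in C_0^\infty(\Omega)$,
\[
\int_\Omega\frac{|u|^\gamma}{d}\le10\sqrt N\,Q_\Omega(u)^{1/2}\|u\|_q^{q/2}.
\]
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(-1,1)$, $\delta(s)=1-|s|$, $g=f/\sqrt\delta$ and
\[
\mathcal E=\int\Big(f'^2-\frac{f^2}{4\delta^2}\Big)=\int\delta g'^2+g(0)^2 .
\]
Proposition 2.1 of \cite{FL} states that $\sup|f|^{q+2}\le(q+2)^2\mathcal E\int|f|^q$. Thus $|f(0)|^\gamma\le2\gamma\,(\mathcal E\int|f|^q)^{1/2}$. Integrating $\delta^{\gamma/2-1}|g|^\gamma$ by parts on each half of the interval, we get
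\[
\int\frac{|f|^\gamma}{\delta}\le\frac4\gamma|f(0)|^\gamma+2\int|f|^{q/2}\sqrt\delta\,|g'|\le10\Big(\mathcal E\int|f|^q\Big)^{1/2}.
\]
By scaling this holds on every interval, with $\delta$ the distance to its complement.

For a unit vector $e$ let $d_e(z)=\inf\{|t|:z+te\notin\Omega\}$. Apply the last inequality on the chords parallel to $e$, integrate over the chords and use the Cauchy inequality:
\[
\int_\Omega\frac{|u|^\gamma}{d_e}\le10\Big(\int_\Omega|\partial_eu|^2-\frac{u^2}{4d_e^2}\Big)^{1/2}\|u\|_q^{q/2}.
\]
By convexity $1/d_e(z)\ge|e\cdot\nu|/d(z)$, where $\nu$ is the unit vector from $z$ towards a nearest boundary point. The mean of $|e\cdot\nu|^2$ over the sphere is $1/N$, and the mean of $|e\cdot\nu|$ is at least $1/N$. Averaging over $e$ and using the concavity of the square root finishes the proof.
\end{proof}

\begin{lemma}\label{novanish}
For every $A>0$ there is $c_0=c_0(N,A)>0$ with the following property. If $\Omega\in\cC$, $u\in C_0^\infty(\Omega)$, $\|u\|_q=1$ and $Q_\Omega(u)\le A$, then $\int_{B_{d(z)/2}(z)}|u|^q\ge c_0$ for some $z\in\Omega$.
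\end{lemma}

\begin{proof}
Take a Whitney covering of $\Omega$ by balls $B_i$ with centres $z_i$ and radii $r_i=d(z_i)/2$, with overlap bounded in terms of $N$. On $B_i$ we have $r_i\le d\le3r_i$. With $v=u/\sqrt d$, put
\[
m_i=\int_{B_i}|u|^q,\qquad e_i=\int_{B_i}d\,|\nabla v|^2,\qquad a_i=\int_{B_i}\frac{|u|^\gamma}d .
\]
Since $N/q-N/\gamma=-1/\gamma$, the Sobolev inequality on a ball reads
\[
\|v\|_{L^q(B_i)}\le c\big(\|\nabla v\|_{L^2(B_i)}+r_i^{-1/\gamma}\|v\|_{L^\gamma(B_i)}\big).
\]
Multiplying by $\sqrt{r_i}$ gives $m_i^{\gamma/q}\le c\,(e_i^{\gamma/2}+a_i)$. By \eqref{gs}, Lemma~\ref{sub} and $\gamma>2$, it follows that $\sum m_i^{\gamma/q}\le c(N,A)$. Hence $1\le\sum m_i\le c(N,A)\sup_im_i^{1-\gamma/q}$.
\end{proof}

The last computation determines the range of dimensions in Theorem~\ref{main}. Let $I_\nu$, $K_\nu$ be the modified Bessel functions, evaluated at $k>0$, and set
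\begin{equation}\label{a}
b_+=\frac{kK_1-\frac12K_0}{kI_1+\frac12I_0},\qquad b_-=-\frac{K_0}{I_0},\qquad a=\frac{b_++b_-}2 .
\end{equation}
Then $a(k)=O(|\log k|)$ as $k\to0$ and $a(k)=O(e^{-2k})$ as $k\to\infty$.

\begin{lemma}\label{bessel}
If $N\ge6$, then $M_N:=\int_0^\infty a(k)\,k^{N-2}dk>0$.
\end{lemma}

\begin{proof}
Let $P=kI_1+\frac12I_0$. From $I_0'=I_1$, $(kI_1)'=kI_0$, $K_0'=-K_1$, $(kK_1)'=-kK_0$ and $I_0K_1+I_1K_0=1/k$ we obtain
\[
b_+'=-\frac{k^2-\frac14}{kP^2},\qquad b_-'=\frac1{kI_0^2}.
\]
An integration by parts gives
\begin{equation}\label{parts}
2(N-1)M_N=\int_0^\infty\frac{T}{\Lambda^2}\,k^{N-2}dk,\qquad
\Lambda=I_0P,\quad T=(k^2-\tfrac14)I_0^2-P^2 .
\end{equation}
We use the classical expansion
\[
I_0^2=\sum_{j\ge0}c_jk^{2j},\qquad c_j=\frac{(2j)!}{4^j(j!)^4},\qquad\frac{c_{j+1}}{c_j}=\frac{2j+1}{2(j+1)^3}.
\]
Since $\Lambda=\frac12(kI_0^2)'$, we have $\Lambda=\sum(j+\frac12)c_jk^{2j}$. Moreover $T=k^2(I_0^2-I_1^2)-\Lambda$ and $\big(k^2(I_0^2-I_1^2)\big)'=2kI_0^2$. For $j\ge1$ the coefficient of $k^{2j}$ in $T$ is therefore $c_{j-1}/j-(j+\frac12)c_j$, and
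\begin{equation}\label{T}
T=\sum_{j\ge0}\frac{c_j\,k^{2j}}{2(2j-1)}\ \ge\ -\frac12+\frac{k^2}4+\frac{k^4}{64}.
\end{equation}
Only the constant coefficient is negative. So $T$ is increasing and changes sign at a single point $k_0$. Next,
\[
\Lambda''=\sum_{j\ge0}\frac{(2j+1)(2j+3)}{(j+1)^2}\,(j+\tfrac12)c_jk^{2j}\le4\Lambda .
\]
Thus $e^{2k}(\Lambda'-2\Lambda)$ is nonincreasing. It equals $-1$ at $k=0$, so $\Lambda'<2\Lambda$, and $\omega=e^{4k}\Lambda^{-2}$ is increasing. Hence $T\omega\ge T\,\omega(k_0)$ for all $k$. By \eqref{parts} and \eqref{T},
\begin{align*}
2(N-1)M_N&\ge\omega(k_0)\int_0^\infty\Big(-\frac12+\frac{k^2}4+\frac{k^4}{64}\Big)e^{-4k}k^{N-2}dk\\
&=\omega(k_0)\frac{(N-2)!}{4^{N-1}}\Big[-\frac12+\frac{N(N-1)}{64}+\frac{(N+2)(N+1)N(N-1)}{16384}\Big].
\end{align*}
The bracket increases with $N$ and equals $73/1024$ for $N=6$.
\end{proof}

\section{Existence of minimizers}

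\begin{proposition}\label{compact}
Let $N\ge3$, $\Omega_j\in\cC$ and $C(\Omega_j)\to\lambda<S_N$. Let $u_j\in C_0^\infty(\Omega_j)$ satisfy $\|u_j\|_q=1$ and $Q_{\Omega_j}(u_j)\to\lambda$. After translating and dilating each pair $(\Omega_j,u_j)$ so that $d_{\Omega_j}(0)=1$, with a suitable choice of origin, and passing to a subsequence,
\[
\Omega_j\to\Omega\ \text{ in }\cC,\qquad u_j\to u\ \text{ in }L^q(\R^N),
\]
where $C(\Omega)=\lambda$ and $u\in\cH(\Omega)$ attains $C(\Omega)$.
\end{proposition}

\begin{proof}
1. Write $Q_j$, $d_j$ for $Q_{\Omega_j}$, $d_{\Omega_j}$, and let $v_j=u_j/\sqrt{d_j}$. By Lemma~\ref{novanish} we can translate and dilate, preserving $Q_j(u_j)$ and $\|u_j\|_q$, so that
\begin{equation}\label{mass}
d_j(0)=1,\qquad\int_{B_{1/2}}|u_j|^q\ge c_0 .
\end{equation}
By Lemma~\ref{limits} and \eqref{K} we may assume $\Omega_j\to\Omega$, with $C(\Omega)\ge\lambda>0$. By \eqref{gs}, $u_j$ is bounded in $H^1_{loc}(\Omega)$. So we may also assume that $u_j\to u$ a.e. in $\Omega$, and weakly in $H^1_{loc}(\Omega)$ and in $L^q(\Omega)$. Extend $u$ by zero. Then $\|u\|_q\le1$.

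2. We derive an equation for $u$. Let $\lambda_j=C(\Omega_j)$ and $\varepsilon_j=Q_j(u_j)-\lambda_j\to0$. For $\varphi\in C_0^\infty(\Omega_j)$ and $t\in\R$, convexity of $\|\cdot\|_q^2$ gives
\[
Q_j(u_j+t\varphi)\ge\lambda_j\|u_j+t\varphi\|_q^2\ge\lambda_j\Big(1+2t\int|u_j|^{q-2}u_j\varphi\Big).
\]
The discriminant of this quadratic inequality in $t$ yields
\begin{equation}\label{PS}
\Big|Q_j(u_j,\varphi)-\lambda_j\int|u_j|^{q-2}u_j\varphi\Big|^2\le\varepsilon_j\,Q_j(\varphi).
\end{equation}
In the limit,
\begin{equation}\label{EL}
\int_\Omega\Big(\nabla u\cdot\nabla\varphi-\frac{u\varphi}{4d^2}\Big)=\lambda\int_\Omega|u|^{q-2}u\varphi,\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}

3. We show that $u\neq0$. Otherwise $u_j\to0$ in $L^2(B_{3/4})$. Take $\zeta\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and put $\varphi=\zeta^2u_j$ in \eqref{PS}. Since $d_j\ge\frac14$ on $B_{3/4}$, the Sobolev and H\"older inequalities give
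\[
S_N\|\zeta u_j\|_q^2\le\int|\nabla(\zeta u_j)|^2=\lambda\int\zeta^2|u_j|^q+o(1)\le\lambda\|\zeta u_j\|_q^2+o(1).
\]
As $\lambda<S_N$, this contradicts \eqref{mass}.

4. We show that $u\in\cH(\Omega)$. Fix $\chi\in C_0^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. For $0<\epsilon<1$ let $\eta_\epsilon(t)$ be $0$ for $t\le\epsilon^2$, $1$ for $t\ge\epsilon$, and $\log(t/\epsilon^2)/\log(1/\epsilon)$ in between. The sets $\{d>t\}\cap B_R$ are convex, so their perimeter is at most $|\partial B_R|$. By the coarea formula,
\[
\int_{B_R}d\,|\nabla\eta_\epsilon(d)|^2\le\frac{|\partial B_R|}{\log(1/\epsilon)}.
\]
For each integer $\ell\ge1$ choose $\epsilon_\ell<1/\ell$ so that the right side, with $R=2\ell$, is at most $\ell^{-2}$. The function $\psi_\ell=\chi(\cdot/\ell)\,\eta_{\epsilon_\ell}(d)$ is Lipschitz with compact support in $\Omega$. Let $\tau_\ell(s)=\max\{-\ell,\min\{s,\ell\}\}$ and
\[
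w_{j\ell}=\sqrt{d_j}\,\psi_\ell\,\tau_\ell(v_j),\qquad w_\ell=\sqrt d\,\psi_\ell\,\tau_\ell(u/\sqrt d).
\]
For large $j$, \eqref{gs} gives
\begin{align*}
Q_j(w_{j\ell})&\le2Q_j(u_j)+2\int d_j\,\tau_\ell(v_j)^2|\nabla\psi_\ell|^2\\
&\le2Q_j(u_j)+4\int u_j^2\,|\nabla(\chi(\cdot/\ell))|^2+4\ell^2\int_{B_{2\ell}}d_j\,|\nabla\eta_{\epsilon_\ell}(d)|^2 .
\end{align*}
By H\"older's inequality, the upper limit of this as $j\to\infty$ is at most $A:=2\lambda+4\|\nabla\chi\|_N^2+4$. The functions $w_{j\ell}$ converge to $w_\ell$ boundedly a.e. and are supported in a fixed compact subset of $\Omega$. They therefore converge weakly in $H^1$, and $Q_\Omega(w_\ell)\le A$. Thus $w_\ell$ is bounded in $\cH(\Omega)$. Also $w_\ell\to u$ in $L^q$ by dominated convergence. Hence $u\in\cH(\Omega)$.

5. By density we may now take $\varphi=u$ in \eqref{EL}, which gives
\[
\lambda\|u\|_q^q=Q_\Omega(u)\ge C(\Omega)\|u\|_q^2\ge\lambda\|u\|_q^2 .
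\]
Since $0<\|u\|_q\le1$, we conclude that $\|u\|_q=1$ and $Q_\Omega(u)=C(\Omega)=\lambda$. Weak convergence in $L^q(\Omega)$ and $\|u_j\|_q=\|u\|_q$ imply strong convergence in $L^q(\R^N)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{exist}.}
By Lemma~\ref{limits}(c) and \eqref{kS}, $C_N\le C(\Omega)\le\kappa_N<S_N$ for all $\Omega\in\cC$. Part (i) is Proposition~\ref{compact} with $\Omega_j=\Omega$. Part (ii) is the same proposition with $C(\Omega_j)\to C_N$.

For (iii), the domain in (i) is the limit of $(\Omega-z_j)/d(z_j)$ for some $z_j\in\Omega$. If $d(z_j)\to0$ along a subsequence, this limit is a half-space, because $\partial\Omega$ is flat or is compact and $C^1$. Then $C(\Omega)=\kappa_N$, which is excluded. So $d(z_j)$ is bounded above and below by positive constants. The limit is then a translated and dilated copy of $\Omega$, and $C(\Omega)$ is attained. \qed

\section{Strict inequality on the slab}

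For $\Omega\in\cC$ and $f\in L^{q'}(\Omega)$, where $q'=\frac q{q-1}$, define
\begin{equation}\label{E}
E_\Omega(f)=\sup_{u\in\cH(\Omega)}\Big(2\int fu-Q_\Omega(u)\Big)\le\frac{\|f\|_{q'}^2}{C(\Omega)} .
\end{equation}
This is the square of the norm of $f$ in the dual of $\cH(\Omega)$, so it is continuous on $L^{q'}(\Omega)$. Write $B_\rho^+=B_\rho\cap\R^N_+$.

\begin{lemma}\label{green}
Let $N\ge6$. There are $\rho\in(0,\frac12)$ and $\beta>0$ such that every nonnegative $f\in L^{q'}$ vanishing outside $B^+_\rho$ satisfies
\begin{equation}\label{gain}
E_\Pi(f)\ge E_{\R^N_+}(f)+\beta\Big(\int\sqrt y\,f\,dz\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $f\in C_0^\infty(B_\rho^+)$. Let $\Omega=\R^n\times J$ with $J=(0,\infty)$ or $J=(0,2)$. Let $L_J$ be the Friedrichs extension of $-\partial_y^2-\frac1{4d^2}$ in $L^2(J)$. The closure of $Q_\Omega$ in $L^2(\Omega)$ is the form of $-\Delta_x+L_J$. With $\hat f$ the Fourier transform in $x$, the spectral theorem gives
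\begin{equation}\label{fourier}
E_\Omega(f)=\frac1{(2\pi)^n}\int_{\R^n}\big\langle\hat f(\xi,\cdot),(L_J+|\xi|^2)^{-1}\hat f(\xi,\cdot)\big\rangle_{L^2(J)}\,d\xi .
\end{equation}

We compute the kernel of $(L_J+k^2)^{-1}$ for $k>0$. The equation $-w''-\frac{w}{4y^2}+k^2w=0$ has the solutions $\sqrt y\,I_0(ky)$ and $\sqrt y\,K_0(ky)$, with Wronskian of modulus one. By \eqref{gs} in one dimension, functions $w$ in the form domain have $\int_0^1 y\,|(w/\sqrt y)'|^2<\infty$. This excludes the second solution near $y=0$. So for $J=(0,\infty)$ the kernel is
\[
\sqrt{yy'}\,I_0(ky_<)K_0(ky_>),\qquad y_<=\min\{y,y'\},\quad y_>=\max\{y,y'\}.
\]
For $J=(0,2)$, split functions into even and odd parts about $y=1$. For $y,y'<1$ the kernel is then the mean of the kernels on $(0,1)$ with the Neumann and the Dirichlet condition at $y=1$. These are
\[
\sqrt{yy'}\,I_0(ky_<)\big(K_0(ky_>)+b_\pm(k)I_0(ky_>)\big),
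\]
with $b_\pm$ as in \eqref{a}. The slab kernel therefore exceeds the half-line kernel by $a(k)\sqrt{yy'}\,I_0(ky)I_0(ky')$, and \eqref{fourier} gives
\begin{gather*}
E_\Pi(f)-E_{\R^N_+}(f)=\iint h(z,z')\sqrt{yy'}\,f(z)f(z')\,dz\,dz',\\
h(z,z')=\frac1{(2\pi)^n}\int_{\R^n}a(|\xi|)\,I_0(|\xi|y)\,I_0(|\xi|y')\cos(\xi\cdot(x-x'))\,d\xi .
\end{gather*}
Since $I_0(s)\le e^s$ and $a(k)=O(e^{-2k})$, the function $h$ is continuous for $0\le y,y'\le\frac12$. By Lemma~\ref{bessel},
\[
h(0,0)=(2\pi)^{-n}\,|\mathbb S^{n-1}|\,M_N>0 .
\]
Take $\beta=h(0,0)/2$ and $\rho$ so small that $h\ge\beta$ on $B_\rho^+\times B_\rho^+$.
\end{proof}

The gain in \eqref{gain} must be compared with the cost of cutting off the tail of a half-space minimizer. The next lemma shows that this cost is of lower order.

\begin{lemma}\label{tail}
For $N\ge4$, $\kappa_N$ is attained by a function $U$ with
\[
\int_{\R^N_+\setminus B_R}|U|^q=o(R^{-n})\qquad\text{as }R\to\infty .
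\]
\end{lemma}

\begin{proof}
Let $V$ be a minimizer, which exists by \cite{TT} or by Theorem~\ref{exist}(i), and put
\[
D(x)=\limsup_{r\to0}\,r^{-n}\int_{B_r(x,0)\cap\R^N_+}|V|^q,\qquad g_\epsilon(x)=\int_0^\epsilon|V(x,y)|^qdy .
\]
By the Lebesgue differentiation theorem, $D\le c(n)g_\epsilon$ a.e. for each $\epsilon>0$. Since $g_\epsilon\to0$ in $L^1(\R^n)$, we get $D=0$ a.e. After a translation, $D(0)=0$.

The Kelvin transform $U(z)=|z|^{2-N}V(z/|z|^2)$ preserves $\int|\nabla u|^2$, $\int u^2/y^2$ and $\int|u|^q$ on $C_0^\infty(\R^N_+)$. So it is an isometry of $\cH(\R^N_+)$, and $U$ is a minimizer. Finally $\int_{\R^N_+\setminus B_R}|U|^q=\int_{B^+_{1/R}}|V|^q=o(R^{-n})$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
(i) Take $\rho,\beta$ from Lemma~\ref{green} and $U$ from Lemma~\ref{tail}. Put
\[
U_\epsilon=\epsilon^{-\frac{N-2}2}U(\cdot/\epsilon),\qquad f_\epsilon=|U_\epsilon|^{q-1}\mathbf 1_{B_\rho^+},\qquad m_\epsilon=\int_{\R^N_+\setminus B_\rho}|U_\epsilon|^q .
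\]
Then $\|f_\epsilon\|_{q'}\le1$ and $m_\epsilon=o(\epsilon^n)$ as $\epsilon\to0$. Use $|u_i|/\kappa_N$ as a trial function in \eqref{E}, where $u_i\in C_0^\infty(\R^N_+)$ tends to $U_\epsilon$ in $\cH(\R^N_+)$. Since $Q_{\R^N_+}(|u_i|)=Q_{\R^N_+}(u_i)\to\kappa_N$, we obtain
\[
E_{\R^N_+}(f_\epsilon)\ge\frac2{\kappa_N}\int f_\epsilon|U_\epsilon|-\frac1{\kappa_N}=\frac{1-2m_\epsilon}{\kappa_N}.
\]
A change of variables shows that for small $\epsilon$
\[
\int\sqrt y\,f_\epsilon=\epsilon^{n/2}\int_{B^+_{\rho/\epsilon}}\sqrt y\,|U|^{q-1}\ge c\,\epsilon^{n/2},
\]
with $c>0$ independent of $\epsilon$. By \eqref{E} and \eqref{gain},
\[
\frac1{C(\Pi)}\ge E_\Pi(f_\epsilon)\ge\frac1{\kappa_N}-o(\epsilon^n)+\beta c^2\epsilon^n>\frac1{\kappa_N}
\]
for small $\epsilon$. Hence $C(\Pi)<\kappa_N$, and $C(\Pi)$ is attained by Theorem~\ref{exist}(iii).

(ii) Write $\Omega=\{x\in G,\ g_-(x)<y<g_+(x)\}$, where $G$ is open and $g_\pm$ are continuous in $G$. A translation of $\Omega$ only translates $\Omega_t$, so we may assume $0\in G$. Then
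\[
\Omega_t=\{x\in tG,\ g_-(x/t)<y<g_+(x/t)\}\to\R^n\times(g_-(0),g_+(0))
\]
as $t\to\infty$. By Lemma~\ref{limits}(b) and part (i), $\limsup C(\Omega_t)\le C(\Pi)<\kappa_N$. If $\partial\Omega\in C^1$, Theorem~\ref{exist}(iii) provides the minimizer. \qed

\section{Concluding remarks}

A conformally invariant route to \eqref{conj} was proposed in \cite{BFL}. It replaces $2d$ by the harmonic or the hyperbolic radius $R$ of the domain. Both radii increase with the domain and equal $2y$ on $\R^N_+$, so $R\le2d$ on convex domains. Hence $\int(|\nabla u|^2-u^2/R^2)\le Q_\Omega(u)$. On the domains of Theorem~\ref{main}, the proposed inequality with constant $\kappa_N$ therefore fails as well.

The following questions are left open.

\medskip
{\bf 1.} Does \eqref{conj} hold for $N=3,4,5$? A rough numerical evaluation, which we do not offer as a proof, indicates that $M_N<0$ in these dimensions, only barely so for $N=5$. A counterexample there would then need a different construction. For $N=3$ the question is whether $C_3=S_3$. By Proposition~\ref{compact}, if $C_3<S_3$, then $C_3$ is attained on some convex domain.

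\medskip
{\bf 2.} For $N\ge6$, the extremal domain in Theorem~\ref{exist}(ii) is not a half-space. Is it a slab? In other words, is $C(\Omega)\ge C(\Pi)$ for every convex $\Omega$?

\medskip
{\bf 3.} The ball has $C(\Omega)=\kappa_N$, and for $N\ge6$ flat spheroids have $C(\Omega)<\kappa_N$. For which convex domains does equality hold?

\end{document}
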